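\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\bm}{{\bf m}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\un}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lgeo}{[\![}
\newcommand{\rgeo}{]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{comm}{Comment}[section]

\begin{document}

\title{\bf WHICH L\'EVY TREES HAVE AN EXACT PACKING MEASURE?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duquesne proved that the mass measure of a L\'evy tree is a multiple of a packing measure, under a doubling assumption. We treat all compact (sub)critical L\'evy trees and all gauge functions. We give an integral test on the branching mechanism that is necessary and sufficient for an exact packing measure to exist; some compact L\'evy trees have none. A doubling exact gauge exists if and only if the lower exponent of the branching mechanism exceeds $1$. We also identify the multiplicative constant: whenever a packing measure of the tree is finite, it equals the mass measure divided by its lower density.
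\end{abstract}

\section{Introduction}

L\'evy trees describe the genealogy of continuous state branching processes. They originate in the work of Le Gall and Le Jan \cite{LGLJ}, and their theory is developed by Duquesne and Le Gall in \cite{DL02,DL05}. The best known example is the continuum random tree of Aldous \cite{Al}.

The fractal dimensions of L\'evy trees are found in \cite{DL05}. Hausdorff measures of stable trees are studied in \cite{DL06,Du10}, and their exceptionally small balls in \cite{DW}. Packings of the continuum random tree by balls of equal radii are studied in \cite{ABDH}. The closest work to ours is Duquesne's paper \cite{Du}, which obtains an exact packing measure under a regularity assumption recalled below. The same assumption is used by Duhalde and Duquesne \cite{DD} for super-Brownian motion and, as far as we know, it has not been weakened since. Our purpose is to replace it by a necessary and sufficient condition.

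\medskip

Throughout, $\psi$ is a critical or subcritical branching mechanism that satisfies Grey's condition:
\begin{equation}\label{psi}
\psi(u)=\alpha u+\beta u^2+\int_{(0,\infty)}(e^{-ur}-1+ur)\,\pi(dr),\qquad I(u):=\int_u^\infty\frac{ds}{\psi(s)}<\infty\quad(u>0),
\end{equation}
where $\alpha,\beta\ge0$ and $\int(r\wedge r^2)\pi(dr)<\infty$. These are the mechanisms whose L\'evy tree $(\cT,d,\rho)$ is compact. We write $N$ for the excursion measure under which $\cT$ is defined, and $\bm$ for the mass measure of $\cT$. We set $\varphi=\psi'\circ\psi^{-1}$ and
\begin{gather*}
\gamma=\sup\{c:\ u^{-c}\psi(u)\to\infty\},\qquad \eta=\inf\{c:\ u^{-c}\psi(u)\to0\}\qquad(u\to\infty),\\
\delta=\sup\Big\{c:\ \inf_{1\le u\le v}\frac{v^{-c}\psi(v)}{u^{-c}\psi(u)}>0\Big\}.
\end{gather*}
Then $1\le\delta\le\gamma\le\eta\le2$.

A \emph{gauge} is any non-decreasing function $g:(0,r_0)\to(0,\infty)$ with $g(0+)=0$. It is \emph{regular} if it is continuous and $g(2r)/g(r)$ is bounded near $0$. An $\eps$-packing of $A\subset\cT$ is a family of disjoint closed balls $\bar B(\sigma_i,r_i)$ with $\sigma_i\in A$ and $0<r_i\le\eps$. Let $\cP^{(\eps)}_g(A)$ be the supremum of $\sum g(r_i)$ over such families. The radius-based packing pre-measure and packing measure (see Taylor and Tricot \cite{TT} and Edgar \cite{Ed}) are
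\[
\cP^*_g(A)=\lim_{\eps\downarrow0}\cP^{(\eps)}_g(A),\qquad
\cP_g(A)=\inf\Big\{\sum_n\cP^*_g(E_n):\ A\subset\bigcup_nE_n\Big\}.
\]
Theorem 1.1 of \cite{Du} states that if $\delta>1$, then $N$-a.e.\ $\bm=c_\psi\cP_{g_\psi}$ for some unspecified $c_\psi\in(0,\infty)$, where
\begin{equation}\label{gpsi}
g_\psi(r)=\frac{\log\log\frac1r}{\varphi^{-1}\big(\frac1r\log\log\frac1r\big)} .
\end{equation}
The condition $\delta>1$ holds exactly when $g_\psi$ is regular. Our main result covers every $\psi$.

\begin{theorem}\label{main}
Let $\psi$ be as in \eqref{psi}. The following assertions are equivalent.
\begin{itemize}
\item[(i)] For some gauge $g$, the set $\{0<\cP_g(\cT)<\infty\}$ is not $N$-negligible.
\item[(ii)] For some continuous increasing gauge $g$, one has $\cP_g=\bm$, $N$-a.e.
\item[(iii)] For some $\theta\in(0,1)$,
\begin{equation}\label{test}
\int_1^\infty\exp\Big(-\frac{I(u)}{1/\psi'(\theta u)-1/\psi'(u)}\Big)\frac{du}{u}=\infty .
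\end{equation}
\end{itemize}
\end{theorem}

It is observed in \cite{Du} that $\gamma>1$ would be a more natural assumption than $\delta>1$, and that it is strictly weaker. It turns out to be the exact condition within the class of regular gauges.

\begin{theorem}\label{regular}
Let $\psi$ be as in \eqref{psi}. If $\gamma>1$, there is a regular gauge $g$ such that $\cP_g=\bm$, $N$-a.e. If $\gamma=1$, then for every regular gauge $g$, $\cP_g(\cT)=\infty$, $N$-a.e.
\end{theorem}

Both theorems rest on a dichotomy that holds for an arbitrary gauge. Let $S$ be a subordinator with Laplace exponent $\varphi-\alpha$. By Blumenthal's law,
\[
\kappa(g):=\liminf_{r\to0}S_r/g(r)\in[0,\infty]
\]
is almost surely constant.

\begin{theorem}\label{dicho}
Let $\psi$ be as in \eqref{psi} and let $g$ be a gauge. Then $N$-a.e., for $\bm$-almost all $\sigma$,
\begin{equation}\label{density}
\liminf_{r\to0}\frac{\bm(\bar B(\sigma,r))}{g(r)}=\kappa(g).
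\end{equation}
Moreover, exactly one of the following holds.
\begin{itemize}
\item[(I)] $N$-a.e., $\cP_g(O)=\infty$ for every non-empty open set $O\subset\cT$.
\item[(II)] $\kappa(g)\in(0,\infty]$ and, $N$-a.e., $\cP_g=\bm/\kappa(g)$.
\end{itemize}
Case (II) occurs if and only if $N(\cP^*_g(\cT)<\infty)>0$.
\end{theorem}

\begin{comm}\label{com}
{\bf (a)} When $\delta>1$, \cite{Du} introduces three constants: $c_\psi$, the lower density $C_\psi$ of $\bm$, and $K_\psi=\kappa(g_\psi)$. Comment 1.1(c) there points out that the first two might differ. Theorem \ref{dicho} shows that all three are equal. If $\psi$ is regularly varying at $\infty$ with index $\gamma>1$, the law of the iterated logarithm for subordinators \cite[Section III.4]{Be} gives $\kappa(g_\psi)=b(1-b)^{(1-b)/b}$, where $b=1-1/\gamma$ is the index of $\varphi$. Hence $c_\psi=(\gamma-1)\gamma^{-\gamma/(\gamma-1)}$. For $\psi(u)=u^\gamma$, this reads
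\[
\bm=(\gamma-1)\,\cP_g,\qquad g(r)=r^{\frac\gamma{\gamma-1}}\big(\log\log\tfrac1r\big)^{-\frac1{\gamma-1}}.
\]

\noindent{\bf (b)} If $\psi(u)\asymp u(\log u)^q$ with $q>1$, the tree is compact and has no exact packing measure. This may also happen when $\eta>1$.

\smallskip
\noindent{\bf (c)} For each $a>0$, there are mechanisms with $u\psi''(u)/\psi'(u)\sim(\log\log u)^{-a}$. Their trees have infinite packing dimension, and they have an exact packing measure if and only if $a\le1/2$.

\smallskip
\noindent{\bf (d)} Our gauges are built on a sparse set of scales and are not given by a closed formula. One cannot simply keep \eqref{gpsi}: for every $c\in(1,2)$, there is a mechanism with $\gamma=\eta=c$ and $\cP_{g_\psi}(\cT)=\infty$, $N$-a.e.
\end{comm}

From \cite{Du} we take the description of a typical ball by the spinal decomposition, the Laplace transform of its mass, and the idea of bounding the pre-measure by counting balls of small mass. Our lower tail estimates for subordinators use classical arguments of Fristedt and Pruitt \cite{FP} and Jain and Pruitt \cite{JP}. For increasing random walks, the existence of an exact lower normalisation was characterised by Pruitt \cite{Pr}. In a tree there is a further obstruction: long thin subtrees may be too rare to affect the density of $\bm$, and still numerous enough to make $\cP_g$ infinite. The test \eqref{test} comes from comparing their frequency with that of light balls around typical points.

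Section \ref{prelim} contains the tools, and ends with two tests for the finiteness of the pre-measure. Theorems \ref{dicho}, \ref{regular} and \ref{main} are proved in Sections \ref{secdicho}, \ref{secregular} and \ref{secmain} respectively. The examples of Comment \ref{com} are checked in Appendix \ref{app}.

\section{Notation and preliminary results.}\label{prelim}

\subsection{Packing measures on real trees.}\label{secpack}

No doubling condition is needed for the following facts. The set function $\cP^*_g$ is monotone, and additive on sets at positive distance from each other. Hence $\cP_g$ is a metric outer measure, and thus a measure on Borel sets. It satisfies $\cP_g\le\cP^*_g$ and it gives no mass to points.

In a real tree, $\bar B(\sigma,r)$ and $\bar B(\sigma',r')$ are disjoint if and only if $d(\sigma,\sigma')>r+r'$. So $\cP^*_g(A)$ and $\cP_g(A)$ depend only on the metric space $(A,d)$. Since this inequality is strict and finite packings suffice, we also have
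\begin{equation}\label{closure}
\cP^*_g(A)=\cP^*_g(\bar A).
\end{equation}
For the same reason, $\cP^{(\eps)}_g(\cT)$ is a lower semicontinuous function of the path coding $\cT$, so $\cP^*_g(\cT)$ is measurable. We never need the measurability of $\cP_g(\cT)$.

\subsection{L\'evy trees.}\label{sectree}

The facts recalled here come from \cite{DL02,DL05}; most are collected in \cite[Section 2.2]{Du}.

\medskip
\noindent{\bf The coding.} Under $\bbP$, let $X$ be the spectrally positive L\'evy process with Laplace exponent $\psi$. Its height process $H$ is continuous and adapted. Put $b(s,t)=\min_{[s,t]}H$ for $s\le t$. For each fixed $s$ (see \cite[Section 1.4.3]{DL02}),
\begin{equation}\label{shift}
\big(H_{s+u}-b(s,s+u)\big)_{u\ge0}\ \text{ is the height process of }\ (X_{s+u}-X_s)_{u\ge0}.
\end{equation}
The excursions of $H$ away from $0$ form a Poisson point process with characteristic measure $N$. The pseudo-distance $H_s+H_t-2b(s,t)$ defines a real tree, and $p$ denotes the projection of the time axis onto it. Under $N$, the path $H$ has a finite lifetime $\zeta$ and the tree is $\cT$. Its root is $\rho=p(0)$, and $\bm$ is the image under $p$ of Lebesgue measure on $[0,\zeta]$. The measure $\bm$ has full support and is carried by the leaves.

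Write $|\sigma|=d(\rho,\sigma)$ and $\Gamma=\max_{\cT}|\sigma|$. We also use $\Gamma(\cdot)$ and $\zeta(\cdot)$ for the height and the mass of any rooted measured tree. One has
\begin{equation}\label{laws}
N(1-e^{-\lambda\zeta})=\psi^{-1}(\lambda),\qquad N(\Gamma>I(u))=u .
\end{equation}
For $r\le|\sigma|$, let $\sigma(r)$ be the ancestor of $\sigma$ at distance $r$ from $\sigma$. For $y\in\cT$, let $\cT_y$ be the set of descendants of $y$, rooted at $y$, and let $\cT^y=(\cT\setminus\cT_y)\cup\{y\}$. Two sets of the form $\cT_y$ are nested or disjoint, and
\begin{equation}\label{ballin}
\bar B(\sigma,r)\subset\cT_{\sigma(r)} .
\end{equation}

\medskip
\noindent{\bf The branching property.} We have $\bm=\int_0^\infty\ell^a\,da$, where $\ell^a$ is the local time measure at level $a$. For fixed $a>0$, $N$-a.e., its total mass $\langle\ell^a\rangle$ is positive exactly when $\Gamma>a$. Given the tree below level $a$, the subtrees coded by the excursions of $H$ above $a$, together with their roots, form a Poisson measure with intensity $\ell^a\otimes N$. The quantity $w=N\big(1-\exp(-\mu\langle\ell^r\rangle-\lambda\bm(\bar B(\rho,r)))\big)$ satisfies
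\begin{equation}\label{ode}
\int_w^\mu\frac{du}{\psi(u)-\lambda}=r,\qquad \mu>\psi^{-1}(\lambda).
\end{equation}

Let $\Lambda=\int_0^\infty da\sum_{|y|=a,\,\cT_y\ne\{y\}}\delta_y$ be the length measure of $\cT$. Its restriction to any segment is Lebesgue measure. Since $N$ is infinite, the branching property gives $\Lambda(\cT)=\infty$, $N$-a.e. It also gives the following standard identity, for nonnegative measurable $F$ and $G$:
\begin{equation}\label{palm}
N\Big(\int\Lambda(dy)\,F(\cT_y)\,G(\cT^y,y)\Big)=N\big(F(\cT)\big)\;N\Big(\int\bm(dy)\,G(\cT,y)\Big).
\end{equation}
Indeed, branch points are countable. So, for all but countably many $a$, the non-trivial $\cT_y$ with $|y|=a$ are the subtrees coded by the excursions above $a$. It remains to apply Mecke's formula at level $a$ and to integrate in $a$.

\medskip
\noindent{\bf Spinal decomposition.} Under a probability $\bP$, let $U$ be a subordinator with exponent $\psi'-\alpha$. Given $U$, let $\sum_j\delta_{(t_j,H^j)}$ be a Poisson measure with intensity $dU_t\otimes N$, and let $\zeta_j$ be the lifetime of $H^j$. Set
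\[
S_r=\sum_{t_j\le r}\zeta_j,\qquad M_r=\sum_{t_j\le r}\int_0^{\zeta_j}\un_{\{H^j_s\le r-t_j\}}\,ds\le S_r .
\]
Then $S$ is a subordinator with exponent $\varphi-\alpha$. Under $N(dH)\,\bm(d\sigma)$, the height $|\sigma|$ has density $e^{-\alpha a}$ and, given $|\sigma|=a$,
\begin{equation}\label{spinal}
\big(\bm(\bar B(\sigma,r)),\,\bm(\cT_{\sigma(r)})\big)_{0\le r<a}\ \text{ is distributed as }\ (M_r,S_r)_{0\le r<a}.
\end{equation}

\subsection{Auxiliary functions.}

For $\lambda>0$ and $\theta\in(0,1)$, we set
\begin{gather*}
f(\lambda)=\frac1{\varphi(\lambda)},\qquad R(\lambda)=\int_\lambda^\infty f(y)\frac{dy}y=I(\psi^{-1}(\lambda)),\qquad D(\lambda)=\varphi(\lambda)R(\lambda),\\
K_\theta(\lambda)=\frac{R(\lambda)}{f(\theta\lambda)-f(\lambda)}=\frac{D(\lambda)\varphi(\theta\lambda)}{\varphi(\lambda)-\varphi(\theta\lambda)} .
\end{gather*}
The function $\varphi$ is concave and increases to $\infty$. Since $f=(\psi^{-1})'$, \eqref{laws} gives $-f'(\lambda)=N(\zeta^2e^{-\lambda\zeta})$. Thus $|f'|$ is decreasing and log-convex.

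As $\psi'$ is increasing and concave, $\psi(u)\le u\psi'(u)\le2\psi(u)$. As $\psi''$ is non-increasing, $\psi'(u)^2\ge2\int_0^u\psi'\psi''\ge2\psi(u)\psi''(u)$. Consequently,
\begin{equation}\label{basic}
\varphi(\lambda)\psi^{-1}(\lambda)\le2\lambda,\qquad 2\lambda\varphi'(\lambda)\le\varphi(\lambda),\qquad \varphi(\theta\lambda)\ge\sqrt\theta\,\varphi(\lambda).
\end{equation}
The last inequality yields
\begin{equation}\label{basic2}
D\ge2,\qquad R(\theta\lambda)\le\theta^{-1/2}R(\lambda),\qquad K_\theta\ge\sqrt\theta\,D .
\end{equation}

\begin{lemma}\label{Klemma}
$K_\theta(\lambda)$ is increasing in $\theta$, and
\begin{equation}\label{open}
K_{\theta/2}(y)\le K_\theta(\lambda)\quad\text{for }y\in[\lambda,2\lambda],\qquad (1+\theta/2)\,K_{\theta/2}(\lambda)\le K_\theta(\lambda).
\end{equation}
Assertion (iii) of Theorem \ref{main} is equivalent to
\begin{equation}\label{test2}
\int_1^\infty e^{-K_\theta(\lambda)}\frac{d\lambda}\lambda=\infty\quad\text{for some }\theta\in(0,1).
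\end{equation}
\end{lemma}

\begin{proof}
The first two claims hold because $f$ and $R$ decrease. The third follows from
\[
f(\theta\lambda/2)-f(\theta\lambda)\ge\tfrac12\theta\lambda|f'(\theta\lambda)|\ge\tfrac12\theta\big(f(\theta\lambda)-f(\lambda)\big).
\]
Let $\lambda=\psi(u)$. Then $du/u\le d\lambda/\lambda\le2\,du/u$, hence $\theta^2\lambda\le\psi(\theta u)\le\theta\lambda$. The ratio in \eqref{test} therefore lies between $K_{\theta^2}(\lambda)$ and $K_\theta(\lambda)$.
\end{proof}

\subsection{Estimates.}

Let $\nu$ be a finite non-zero measure on $[0,\infty)$ with Laplace transform $e^{-\Phi}$, and let $\lambda>0$. The probability $e^{\Phi(\lambda)-\lambda x}\nu(dx)$ has mean $\Phi'(\lambda)$, so Markov's inequality gives
\begin{equation}\label{tilt}
\nu\big([0,2\Phi'(\lambda)]\big)\ge\tfrac12e^{-\Phi(\lambda)} .
\end{equation}

\begin{lemma}\label{BC}
Let $\mu_j\to\infty$ and $0<r_{j+1}\le f(\mu_j)\le r_j$. If $\sum_je^{-r_j\varphi(\mu_j)}=\infty$, then almost surely $S_{r_j}\le4r_j\varphi'(\mu_j)$ for infinitely many $j$.
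\end{lemma}

\begin{proof}
Put $A_j=\{S_{r_j}-S_{r_{j+1}}\le2r_j\varphi'(\mu_j)\}$ and $A'_j=\{S_{r_{j+1}}\le2r_j\varphi'(\mu_j)\}$. By \eqref{tilt}, $\bP(A_j)\ge\frac12e^{-r_j\varphi(\mu_j)}$ and $\bP(A'_j)\ge1/(2e)$. The $A_j$ are independent, so infinitely many occur. Moreover $A_j'$ is independent of $(A_i)_{i\le j}$. Decomposing according to the first $j\ge n$ for which $A_j$ occurs, we get $\bP(\bigcup_{j\ge n}A_j\cap A'_j)\ge1/(2e)$ for every $n$. Since $r_j\to0$, Blumenthal's law concludes the proof.
\end{proof}

Let $\Pi_h(r,x)$ be the largest number of disjoint balls $\bar B(\sigma,r)$ with $r<|\sigma|\le h$ and with mass at most $x$.

\begin{lemma}\label{count}
If $r\ge R(\lambda)+f(\lambda)$, then $\Pi_h(r,x)$ is bounded by a random variable whose integral under $N$ is at most
$8e\,h\,\lambda\exp\big(\lambda x-(r-R(\lambda))\varphi(\lambda)\big)$.
\end{lemma}

\begin{proof}
Lemmas 2.6 and 2.7 of \cite{Du} state that $\bE[e^{-\lambda M_s}]=e^{\alpha s-L}$, where $L$ is defined by $\int_0^Lf(\lambda(1-e^{-z}))\,dz=s$. By \eqref{basic}, $s\varphi(\lambda)\le\int_0^L(1-e^{-z})^{-1/2}dz\le L+\log4$. Hence
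\begin{equation}\label{Mtail}
e^{-\alpha s}\,\bP(M_s\le x)\le4e^{\lambda x-s\varphi(\lambda)} .
\end{equation}
Write $R=R(\lambda)$ and $s=r-R-f(\lambda)$. Let $\bar B(\sigma,r)$ be one of the balls counted, and let $y=\sigma(t)$ with $R<t<R+f(\lambda)$. Then $\Gamma(\cT_y)>R$, $s<|y|\le h$ and $\bar B(y,s)\subset\bar B(\sigma,r)$. Disjoint balls give disjoint segments of such points $y$, so
\[
f(\lambda)\,\Pi_h(r,x)\le\Lambda\big\{y:\ \Gamma(\cT_y)>R,\ s<|y|\le h,\ \bm(\bar B(y,s)\cap\cT^y)\le x\big\}.
\]
By \eqref{palm}, \eqref{laws} and \eqref{spinal}, the integral of the right side is at most $\psi^{-1}(\lambda)\,h\,e^{-\alpha s}\bP(M_s\le x)$. Now use \eqref{Mtail} and $\varphi(\lambda)\psi^{-1}(\lambda)\le2\lambda$.
\end{proof}

The same exponential factor appears in the following lower bound for thin trees.

\begin{lemma}\label{thin}
Let $r,\lambda>0$ and $\tau=r\wedge f(\lambda)$. Then
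\[
N\big(r<\Gamma\le r+\tau,\ \zeta\le4r\varphi'(\lambda)\big)\ge\frac{\tau\lambda}{8e}\exp\big(-(r-R(\lambda))_+\,\varphi(\lambda)\big).
\]
\end{lemma}

\begin{proof}
Letting $\mu\to\infty$ in \eqref{ode}, we see that $w(s)=N(1-e^{-\lambda\zeta}\un_{\{\Gamma\le s\}})$ satisfies $\int_{w(s)}^\infty du/(\psi(u)-\lambda)=s$. Thus $N(e^{-\lambda\zeta};\Gamma\in ds)=n\,ds$, where $n=n(s,\lambda)=\psi(w(s))-\lambda$ is the smooth function determined by
\begin{equation}\label{ndef}
\int_n^\infty f(\lambda+y)\frac{dy}y=s .
\end{equation}
Suppose that $n<\lambda$. Using $f(\lambda+y)\ge\lambda f(\lambda)/(\lambda+y)$ for $y\le\lambda$, and $f(\lambda+y)\ge f(2y)$ for $y\ge\lambda$, we get
\[
s\ge f(\lambda)\log\frac\lambda{2n}+R(2\lambda)\ge f(\lambda)\log\frac\lambda{4n}+R(\lambda).
\]
So in all cases $n\ge\frac\lambda4\exp(-(s-R(\lambda))_+\varphi(\lambda))$. Next, differentiating \eqref{ndef} gives
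\[
-\partial_\lambda\log n=\varphi(\lambda+n)\int_n^\infty\varphi'(\lambda+y)f(\lambda+y)^2\,\frac{dy}y\le s\varphi'(\lambda).
\]
Let $e^{-\Phi}$ be the Laplace transform of $\nu(dx)=N(r<\Gamma\le r+\tau,\ \zeta\in dx)$, so that $e^{-\Phi(\lambda)}=\int_r^{r+\tau}n(s,\lambda)\,ds$. We have shown that $\Phi'(\lambda)\le2r\varphi'(\lambda)$ and $e^{-\Phi(\lambda)}\ge\frac{\tau\lambda}{4e}\exp(-(r-R(\lambda))_+\varphi(\lambda))$. Apply \eqref{tilt}.
\end{proof}

\subsection{Two tests for the pre-measure.}

\begin{lemma}\label{finite}
Let $g$ be a gauge, let $C\ge1$, and let $(r_i,x_i,\lambda_i)$ be a countable family of positive triples with $r_i\ge R(\lambda_i)+f(\lambda_i)$. Assume that for every small $r$, there is an index $i$ such that $r_i\le r$ and $g(r)\le Cx_i$. If
\begin{equation}\label{finitesum}
\sum_i\lambda_ix_i\exp\big(\lambda_ix_i/C-(r_i-R(\lambda_i))\varphi(\lambda_i)\big)<\infty,
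\end{equation}
then $\cP^*_g(\cT)<\infty$, $N$-a.e.
\end{lemma}

\begin{proof}
Consider an $\eps$-packing of $\cT$, with $\eps$ small. At most one ball contains $\rho$. To each other ball $\bar B(\sigma,r)$, attach an index $i$ as in the statement. If the mass of the ball exceeds $x_i/C$, then $g(r)\le C^2\bm(\bar B(\sigma,r))$. Otherwise $\bar B(\sigma,r_i)$ has mass at most $x_i/C$. So on $\{\Gamma\le h\}$,
\[
\cP^{(\eps)}_g(\cT)\le g(\eps)+C^2\zeta+C\sum_ix_i\,\Pi_h(r_i,x_i/C).
\]
The right side is $N$-a.e.\ finite by Lemma \ref{count}.
\end{proof}

\begin{lemma}\label{infinite}
Let $g$ be a gauge. Assume that for every $C>1$, there is a sequence of positive triples $(r_k,x_k,\lambda_k)$ such that $r_k\to0$, $x_{k+1}\le x_k/2$, $g(r_k+)\ge x_k$, $r_k\varphi'(\lambda_k)\le x_k/C$ and
\begin{equation}\label{infinitesum}
\sum_k\lambda_kx_k\exp\big(-(r_k-R(\lambda_k))_+\,\varphi(\lambda_k)\big)=\infty .
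\end{equation}
Then $\cP^*_g(\cT)=\infty$, $N$-a.e. This conclusion holds in particular if there are sequences such that
\begin{equation}\label{easy}
r_k\to0,\qquad r_k\le R(\lambda_k),\qquad \frac{\lambda_k\,g(r_k)}{1+r_k\varphi(\lambda_k)}\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
The last claim follows from the first: take $x_k=g(r_k)$ along a subsequence and use \eqref{basic}.

Fix $\eps>0$ and $A\ge1$, and take the sequence associated with $C=4A^2$. After dropping finitely many terms, $2r_k\le\eps$ and $\sum x_k\le1$. Let $\tau_k=r_k\wedge f(\lambda_k)$ and
\[
E_k=\{r_k<\Gamma\le r_k+\tau_k,\ \zeta\le x_k/A^2\}.
\]
By Lemma \ref{thin}, $\sum_kx_k\tau_k^{-1}N(e^{-\zeta};E_k)=\infty$, and each term is finite. We can therefore choose a finite set $J$ and $t\in(0,1]$ so that
\[
\omega:=t\sum_{k\in J}\frac{x_k}{\tau_k}\un_{E_k}\quad\text{satisfies}\quad N(e^{-\zeta}\omega)=A .
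\]
Put also $\omega_0=t\sum_{k\in J}\tau_k^{-1}\un_{E_k}$, so that $\zeta\omega_0\le A^{-2}\omega$. Define
\[
W=\int\Lambda(dy)\,\omega(\cT_y),\qquad
V=\int\Lambda(dz)\,\omega(\cT_z)\int_{\lgeo\rho,z\rgeo}\Lambda(dy)\,\omega_0\big((\cT^z)_y\big).
\]

\emph{Step 1: $\cP^{(\eps)}_g(\cT)\ge W/2-V$.} We fix the tree. Call \emph{tip} of $y$ the highest point of $\cT_y$, ties being broken by the time of first visit. If $z\in\cT_y$ and the tip of $y$ lies in $\cT_z$, then $y$ and $z$ have the same tip. The set $\{y:\cT_y\ne\{y\}\}$ thus splits into countably many segments on which the tip is constant, and $\Gamma(\cT_y)$ is the distance from $y$ to that tip. Consequently,
\begin{equation}\label{coarea}
\Lambda=\int_0^\infty dh\sum_{y:\,\Gamma(\cT_y)=h}\delta_y .
\end{equation}
Let $h_k$, $k\in J$, be independent. With probability $t$, $h_k$ is uniform on $(r_k,r_k+\tau_k]$, and otherwise $h_k=\infty$. Say that $y$ is \emph{selected}, with type $k$ and weight $x_k$, if $\cT_y\in E_k$ and $\Gamma(\cT_y)=h_k$. By compactness, finitely many points are selected, and almost surely each has a single type. By \eqref{coarea}, their mean total weight is $W$.

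Selected points with a common tip have distinct types. Among them, keep only the heaviest. This retains at least half of the total weight, since $x_{k+1}\le x_k/2$. Next, discard every kept point $z$ that has a kept strict ancestor $y$. For such a pair, the type $k$ of $y$ differs from that of $z$, and the tip of $y$ is not in $\cT_z$. Removing $\cT_z$ thus leaves the height of $\cT_y$ unchanged and lowers its mass, so $(\cT^z)_y\in E_k$. By \eqref{coarea} and the independence of the $h_k$, the mean weight discarded at this stage is at most $V$.

The remaining subtrees $\cT_y$ are disjoint. By \eqref{ballin}, one of type $k$ contains the closed ball of radius $h_k\le\eps$ centred at its tip, and $g(h_k)\ge x_k$. This proves Step 1.

\smallskip
\emph{Step 2: moments.} Write $N'=e^{-\zeta}N$, $b_1=N'(\zeta)$ and $b_2=N'(\zeta^2)$. These two numbers are finite. Since $\zeta=\zeta(\cT_y)+\zeta(\cT^y)$, formula \eqref{palm} gives
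\[
N'(W)=Ab_1,\qquad Ab_2\le N'(\zeta W)\le A(b_1+b_2).
\]
Applying \eqref{palm} at the point $z$, we also get
\[
N'(V)=A\,N'\Big(\int\Lambda(dy)\,\omega_0(\cT_y)\,\bm(\cT_y)\Big)\le A^{-1}N'(W)=b_1 .
\]
Now view $W^2$ as an integral over pairs $(y,z)$. When $y$ moves towards the root, $\Gamma(\cT_y)$ grows at least at unit speed. Hence $\int_{\lgeo\rho,z\rgeo}\omega(\cT_y)\Lambda(dy)\le\sum x_k\le1$, and the pairs in which one point is an ancestor of the other contribute at most $2W$. The other pairs contribute at most $\int\Lambda(dy)\,\omega(\cT_y)W(\cT^y)$. By \eqref{palm} again, $N'(W^2)\le2Ab_1+AN'(\zeta W)$. Therefore
\[
N'\big((W-A\zeta)^2\big)\le2Ab_1-AN'(\zeta W)+A^2b_2\le2Ab_1 .
\]
As $A\to\infty$, $W/A\to\zeta$ in $L^2(N')$ and $V/A\to0$ in $L^1(N')$. Along a subsequence, $W/2-V\to\infty$, $N$-a.e. By Step 1, $\cP^{(\eps)}_g(\cT)=\infty$, $N$-a.e., for every $\eps$.
\end{proof}

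\section{Proof of Theorem \ref{dicho}.}\label{secdicho}

The first lemma lets us replace balls by the subtrees $\cT_y$, which have much better covering properties.

\begin{lemma}\label{MS}
For every gauge $g$, $\liminf_{r\to0}M_r/g(r)=\kappa(g)$, $\bP$-a.s.
\end{lemma}

\begin{proof}
Fix $c\in(0,\infty)$ such that $E=\{\liminf_{r\to0}M_r/g(r)<c\}$ has positive probability. As $M\le S$, it is enough to show that $\kappa(g)\le c$.

Let $Z_s$ be the sum, over $t_j<s$, of the total local times of $H^j$ at level $s-t_j$. Then $M_r=\int_0^rZ_s\,ds$. Let $(\cF_s)$ be the completed filtration that records the $t_j\le s$ and the corresponding trees below level $s-t_j$. By the branching property, $Z$ is a continuous state branching process with immigration, started from $0$. It is a Feller process \cite{KW}, and we take its c\`adl\`ag version. The branching property, \eqref{laws} and the independence of the increments of $U$ also give, for $s\le r$,
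\begin{equation}\label{cond}
\bE\big[e^{-\lambda(S_r-M_s)}\,\big|\,\cF_s\big]=e^{-\Phi(\lambda)},\qquad \Phi(\lambda)=Z_s\psi^{-1}(\lambda)+(r-s)(\varphi(\lambda)-\alpha).
\end{equation}

Fix $B>1$. To each $r$, associate $x=cg(r)$, $\lambda=B^2/x$ and $\tau=Bf(\lambda)$. Call a pair of rationals $0\le s<r$ \emph{favourable} if
\[
r-s\le\tau,\qquad M_s\le x,\qquad Z_s\le x/\tau .
\]
This event belongs to $\cF_s$. On it, \eqref{basic} gives $\Phi(\lambda)\le3B$ and $2\Phi'(\lambda)\le3x/B$. So, by \eqref{tilt},
\begin{equation}\label{fav}
\bP\big(S_r\le(1+3/B)\,cg(r)\,\big|\,\cF_s\big)\ge\tfrac12e^{-3B}\quad\text{when $(s,r)$ is favourable.}
\end{equation}

Let $\eps>0$. On $E$, there is a rational $r<\eps$ with $M_r<cg(r)$, because $M$ is continuous and $g$ is monotone. If $r\le\tau$, then $(0,r)$ is favourable. Otherwise $\int_{r-\tau}^rZ_s\,ds<x$, and right-continuity provides a favourable pair $(s,r)$.

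Take any finite set of rational pairs with $r<\eps$, order it by increasing $s$, and apply \eqref{fav} to the first favourable pair. Letting the finite set increase, we obtain
\[
\bP\big(\exists\,r<\eps:\ S_r\le(1+3/B)\,cg(r)\big)\ge\tfrac12e^{-3B}\,\bP(E).
\]
The right side does not depend on $\eps$, so $\kappa(g)\le(1+3/B)c$. Finally let $B\to\infty$.
\end{proof}

\begin{lemma}\label{ac}
If $N(\cP^*_g(\cT)<\infty)>0$, there is a constant $c<\infty$ such that $\cP_g\le c\,\bm$, $N$-a.e.
\end{lemma}

\begin{proof}
First, $g(r)/r\to0$. Otherwise the pre-measure of every segment would be at least a fixed multiple of its length, and $\Lambda(\cT)=\infty$ would force $\cP^*_g(\cT)=\infty$, $N$-a.e. It follows that segments are $\cP_g$-null.

We now work under $\bbP$, in the tree coded by the whole path $H$. For $s<t$, put
\[
O_n(s,t)=\big\{u\in[s,t]:\ H_u-\max(b(s,u),b(u,t))>1/n\big\},\qquad Y(s,t)=\sup_n\cP^*_g\big(p(O_n(s,t))\big).
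\]
These variables have three properties.

\smallskip
(a) \emph{$\cP_g(p([s,t]))\le Y(s,t)$.} Indeed, the sets $p(O_n(s,t))$ increase with $n$, and they cover $p([s,t])$ except for points of the two segments $\lgeo\rho,p(s)\rgeo$ and $\lgeo\rho,p(t)\rgeo$.

\smallskip
(b) \emph{$Y(s,t)+Y(t,t')\le Y(s,t')$ for $s<t<t'$.} Indeed, $p(O_n(s,t))$ and $p(O_n(t,t'))$ are subsets of $p(O_n(s,t'))$ at distance at least $1/n$ from each other.

\smallskip
(c) \emph{The variables $Y$ associated with consecutive intervals of equal length are i.i.d.} To see this, let $H'_u=H_u-b(s,u)$ for $u\in[s,t]$. Then $O_n(s,t)=\{u:H'_u-\min_{[u,t]}H'>1/n\}$. For $u<u'$ in this set, the pseudo-distances defined by $H$ and $H'$ agree if $b(u,u')\ge b(s,u)$, and both exceed $2/n$ otherwise. So $Y(s,t)$ is a function of $H'$, which is measurable by lower semicontinuity as in Section \ref{secpack}. Now use \eqref{shift}.

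\smallskip
By assumption, almost surely some excursion of $H$ codes a tree with finite pre-measure. Hence $Y(s,t)<\infty$ for some rational $s<t$. So there is $t_0>0$ with $q:=\bbE[e^{-Y(0,t_0)}]>0$. Let $Y_{n,i}=Y(it_0/n,(i+1)t_0/n)$. By (b) and (c), $\bbE[e^{-Y_{n,i}}]\ge q^{1/n}$, and therefore
\begin{equation}\label{trunc}
\bbE[Y_{n,i}\wedge1]\le2\,\bbE[1-e^{-Y_{n,i}}]\le ct_0/n,\qquad c:=2t_0^{-1}\log(1/q).
\end{equation}

Fix a compact interval $J$, of length $|J|$, and $\eps>0$. We only consider the indices $i$ whose interval meets $J$. For $z\in(0,1)$, \eqref{trunc} shows that, as $n\to\infty$, the sum $\sum_iY_{n,i}\un_{\{Y_{n,i}\le z\}}$ has mean at most $c|J|+o(1)$ and variance at most $z(c|J|+o(1))$. The number of $i$ with $Y_{n,i}>z$ has bounded mean. Choose $z$ small, and then $B$ large. For all large $n$, with probability at least $1-\eps$,
\[
\sum_iY_{n,i}\un_{\{Y_{n,i}\le z\}}\le c|J|+\eps\qquad\text{and}\qquad\#\{i:Y_{n,i}>z\}\le B .
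\]
So, with probability at least $1-\eps$, this holds for infinitely many $n$. In that case, along a subsequence, the at most $B$ exceptional intervals converge to a finite set $F$. By (a), $\cP_g(p(J'))\le c|J|+\eps$ for every compact $J'\subset J\setminus F$. Since points are $\cP_g$-null, $\cP_g(p(J))\le c|J|+\eps$.

Thus, almost surely, $\cP_g(p(J))\le c|J|$ for all rational intervals, and then for all intervals. By the Poisson decomposition of $H$ into excursions and Fubini's theorem, the same holds $N$-a.e. For a Borel set $A\subset\cT$, covering $p^{-1}(A)$ by intervals gives $\cP_g(A)\le c\,\bm(A)$.
\end{proof}

We can now prove the theorem. Write $\kappa=\kappa(g)$. Lemma \ref{MS} and \eqref{spinal} give \eqref{density}. By \eqref{spinal} we also have, $N$-a.e., for $\bm$-almost all $\sigma$,
\begin{equation}\label{density2}
\liminf_{r\to0}\bm(\cT_{\sigma(r)})/g(r)=\kappa .
\end{equation}

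\emph{Suppose that $\cP^*_g(\cT)=\infty$, $N$-a.e.} By the branching property, $N$-a.e., all subtrees above rational levels have infinite pre-measure. Every non-empty open set contains a leaf $\sigma$, and $\cT_{\sigma(r)}$ shrinks to $\{\sigma\}$ as $r\to0$. So every non-empty open set has infinite pre-measure. If such a set is covered by $\bigcup E_n$, Baire's theorem shows that some $\bar E_n$ has an interior point. Then $\cP^*_g(E_n)=\infty$ by \eqref{closure}. This is case (I).

\smallskip
\emph{Suppose that $N(\cP^*_g(\cT)<\infty)>0$.} We fix a tree that satisfies \eqref{density}, \eqref{density2} and the conclusion of Lemma \ref{ac}.

Let $\kappa<c<\infty$ and let $F$ be a closed set. Let $F'\subset F$ be a compact set on which \eqref{density2} holds. Each $\sigma\in F'$ has a neighbourhood $\cT_{\sigma(r)}$ with $r\le\eps$ and $\bm(\cT_{\sigma(r)})\le cg(r)$. Extract a finite cover of $F'$ and keep its maximal sets, which are disjoint. By \eqref{ballin}, the corresponding balls form an $\eps$-packing of $F$. So $\bm(F')\le c\,\cP^{(\eps)}_g(F)$, and by inner regularity $\bm(F)\le c\,\cP^*_g(F)$. With \eqref{closure}, this gives $\bm\le c\,\cP_g$. Since $\cP_g$ is finite, we conclude that $\kappa>0$ and $\cP_g\ge\bm/\kappa$. (Both are trivial if $\kappa=\infty$.)

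Now let $0<c<\kappa$, and let $G_n$ be the closed set of those $\sigma$ such that $\bm(\bar B(\sigma,r))\ge cg(r)$ for all $r\le1/n$. If $F\subset G_n$ is compact and $\eps\le1/n$, then $c\,\cP^{(\eps)}_g(F)$ is at most the mass of the closed $\eps$-neighbourhood of $F$. Hence $c\,\cP_g(F)\le\bm(F)$. By \eqref{density} and Lemma \ref{ac}, the finite measure $\cP_g$ is carried by $\bigcup G_n$. Inner regularity gives $c\,\cP_g\le\bm$. Thus $\cP_g=\bm/\kappa$, which is case (II). \qed

\section{Proof of Theorem \ref{regular}.}\label{secregular}

Since $\varphi(\psi(u))\asymp\psi(u)/u$, we have $\gamma>1$ if and only if $\lambda^{-c}\varphi(\lambda)\to\infty$ for some $c>0$.

Assume that $\gamma=1$ and let $g$ be regular. For some $q$, $g(r)\ge r^q$ near $0$. There are $\lambda_k\to\infty$ such that $\lambda_kf(\lambda_k)^q\to\infty$. Then \eqref{easy} holds with $r_k=f(\lambda_k)$, because $D\ge2$. By Lemma \ref{infinite} and Theorem \ref{dicho}, $\cP_g(\cT)=\infty$, $N$-a.e.

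Assume now that $\lambda^{-c}\varphi(\lambda)\to\infty$, with $c\in(0,1)$. Minimising this function over $[n,\infty)$, we find arbitrarily large $\mu$ such that
\begin{equation}\label{sun}
\varphi(\lambda)\ge(\lambda/\mu)^c\,\varphi(\mu)\quad\text{for all }\lambda\ge\mu .
\end{equation}
For $j\ge1$, put $Q_j=\log(j+2)\ge1$. Choose $\mu_j\uparrow\infty$ satisfying \eqref{sun}, and set $r_j=Q_jf(\mu_j)$ and $x_j=Q_j/\mu_j$. We let $\mu_j$ grow so fast that $r_{j+1}\le f(\mu_j)$ and $x_j\to0$. With $q=2/c$, define
\[
g(r)=\max_{j\ge1}\ x_j\min(1,r/r_j)^q .
\]
This is a continuous gauge and $g(2r)\le2^qg(r)$. By \eqref{basic}, $4r_j\varphi'(\mu_j)\le2x_j\le2g(r_j)$. Since $\sum e^{-Q_j}=\infty$, Lemma \ref{BC} gives $\kappa(g)\le2$.

We apply Lemma \ref{finite} with $C=(8/c)^{1/c}\ge2^q$ and the triples
\[
(r_{j,i},x_{j,i},\lambda_{j,i})=(2^{-i}r_j,\ 2^{-iq}x_j,\ C2^{iq}\mu_j),\qquad j\ge1,\ i\ge0 .
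\]
Given $r$, let $j$ achieve the maximum that defines $g(r)$, and let $i$ be the least index with $r_{j,i}\le r$. Then $g(r)\le2^qx_{j,i}\le Cx_{j,i}$. Next, \eqref{sun} gives
\[
\varphi(\lambda_{j,i})\ge\frac8c\,4^i\varphi(\mu_j),\qquad 2f(\lambda_{j,i})\le R(\lambda_{j,i})\le\frac{f(\mu_j)}{8\cdot4^i}\le\frac{r_{j,i}}8 .
\]
So $r_{j,i}\ge R(\lambda_{j,i})+f(\lambda_{j,i})$ and $(r_{j,i}-R(\lambda_{j,i}))\varphi(\lambda_{j,i})\ge2^{i+2}Q_j$. As $\lambda_{j,i}x_{j,i}=CQ_j$, the series \eqref{finitesum} is at most $C\sum_{j,i}Q_j\exp(-3\cdot2^iQ_j)<\infty$.

We are therefore in case (II) of Theorem \ref{dicho}, with $\kappa(g)\in(0,2]$. The packing measure of the regular gauge $\kappa(g)\,g$ is $\bm$. \qed

\section{Proof of Theorem \ref{main}.}\label{secmain}

Clearly (ii) implies (i). In view of Lemma \ref{Klemma}, it remains to show that \eqref{test2} implies (ii), and that (i) implies \eqref{test2}.

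\subsection{The test is sufficient.}

Assume \eqref{test2}. By \eqref{open}, there are $s>1$ and $\theta\le1/2$ such that
\begin{equation}\label{series}
\sum_{j\ge0}e^{-s^2K_j}=\infty,\qquad K_j:=K_\theta(2^j).
\end{equation}
This remains true if $\theta$ is decreased. We may thus assume that
\begin{equation}\label{alt}
\text{either }\ \lim_{\lambda\to\infty}D(\lambda)=\infty\quad\text{or}\quad\liminf_{j\to\infty}K_j<\infty .
\end{equation}
Indeed, suppose that $D(\mu)\le A$ for arbitrarily large $\mu$, and let $\theta_1=e^{-2A}$. For such $\mu$, the inequality $R(\mu)\ge2Af(\mu/\theta_1)$ gives $f(\mu/\theta_1)\le f(\mu)/2$, whence $K_{\theta_1}(\mu/\theta_1)\le2A$. By \eqref{open}, $\liminf K_j\le2A$ as soon as $\theta\le\theta_1/2$.

Write $\lambda_j=2^j$, $\mu_j=\theta\lambda_j$, $D_j=D(\lambda_j)$ and $\Delta_j=\varphi(\lambda_j)-\varphi(\mu_j)$.

\medskip
\emph{Step 1: choice of the scales.} Call $j\ge1$ \emph{tame} if $K_j\le2K_{j-1}$. For any $j$, let $j_0\le j$ be the largest index that is tame or equal to $0$. Then $K_j\ge2^{j-j_0}K_{j_0}$. Since $\inf_jK_j>0$ by \eqref{basic2}, the series \eqref{series} still diverges when restricted to tame indices. For the same reason, if $\liminf K_j<\infty$, this also holds along tame indices.

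There are therefore an infinite set $J$ of tame indices and numbers $s_j\ge s$ such that
\begin{equation}\label{BQ}
B_j:=s_jD_j\to\infty\ \text{ along }J,\qquad \sum_{j\in J}e^{-sQ_j}=\infty,\quad\text{where }Q_j:=s_jK_j .
\end{equation}
In the first case of \eqref{alt}, take all tame indices and $s_j=s$. In the second, take $J$ on which $K_j$ is bounded, and let $s_j\to\infty$ slowly enough. By \eqref{basic2}, $Q_j\ge\sqrt\theta B_j\to\infty$, and we may assume that $Q_j\ge4$ on $J$.

Set $r_j=B_j/\Delta_j$ and $x_j=r_j\varphi'(\mu_j)$. Then
\begin{equation}\label{margin}
r_j\varphi(\mu_j)=Q_j,\qquad (r_j-R(\lambda_j))\varphi(\lambda_j)=Q_j+B_j-D_j\ge Q_j+(1-1/s)B_j .
\end{equation}
Since $j$ is tame and $R(\lambda_j/2)\le\sqrt2R(\lambda_j)$,
\[
\tfrac12\mu_j|f'(\mu_j)|\le f(\mu_j/2)-f(\lambda_j/2)\le3\big(f(\mu_j)-f(\lambda_j)\big)\le3\Delta_jf(\mu_j)^2 .
\]
Thus $\mu_j\varphi'(\mu_j)\le6\Delta_j$, that is,
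\begin{equation}\label{lx}
\lambda_jx_j\le6B_j/\theta .
\end{equation}

\emph{Step 2: separation of the scales.} Let $j<k$ belong to $J$, with $\mu_k>\lambda_j$. Then
\[
f(\mu_k)\log(\theta2^{k-j})\le R(\lambda_j)\le D_jf(\mu_j)\le\theta^{-1/2}Q_jf(\mu_j).
\]
As $r_k=Q_kf(\mu_k)$, there is a constant $c=c(\theta)$ such that
\begin{equation}\label{sep}
k-j>c\max(Q_j,Q_k)^2\quad\Longrightarrow\quad r_k\le f(\mu_j).
\end{equation}
Run through $J$ by non-decreasing values of $Q$. Reject $k$ if a previously kept index $j$ satisfies $|k-j|\le cQ_k^2$, and keep $k$ otherwise. If $k$ is rejected because of $j$, then $Q_k\ge Q_j$ and
\[
e^{-sQ_k}\le e^{-Q_j}\exp\big(-(s-1)\sqrt{|k-j|/c}\,\big).
\]
The last factor is summable in $k$, uniformly in $j$. By \eqref{BQ}, the series $\sum e^{-Q_j}$ over the kept indices diverges.

Among the kept indices, choose disjoint finite blocks such that, on the $n$-th block, $B_j\ge n^2$ and $\sum e^{-Q_j}\in[1,2]$. Relabel the union of the blocks as $1,2,\dots$ in increasing order. By \eqref{sep}, we now have
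\begin{equation}\label{final}
r_{j+1}\le f(\mu_j)\le r_j/4,\qquad \sum_je^{-Q_j}=\infty,\qquad\sum_je^{-Q_j}/B_j<\infty .
\end{equation}
In particular $x_{j+1}\le x_j/4$.

\medskip
\emph{Step 3: the gauge.} Put $r'_j=r_j-f(\lambda_j)$, which lies in $(r_{j+1},r_j)$. Define $g$ by
\[
g(r_j)=x_j,\qquad g(r'_j)=2x_{j+1},
\]
and by linear interpolation between these points. It is a continuous increasing gauge. Lemma \ref{BC} and \eqref{final} give $\kappa(g)\le4$.

We apply Lemma \ref{finite} to the triples $(r'_j,x_j,\lambda_j)$. We have $g\le2x_j$ on $[r'_j,r'_{j-1}]$, and $r'_j\ge R(\lambda_j)+f(\lambda_j)$ by \eqref{margin}. If $C$ is large enough, \eqref{margin} and \eqref{lx} bound the $j$-th term of \eqref{finitesum} by
\[
\frac{6e}\theta\,B_j\exp\big(-\tfrac12(1-1/s)B_j\big)\,e^{-Q_j}=O\big(e^{-Q_j}/B_j\big).
\]
The series converges by \eqref{final}. So we are in case (II) of Theorem \ref{dicho}, with $\kappa(g)\in(0,4]$, and (ii) holds for the gauge $\kappa(g)\,g$.

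\subsection{The test is necessary.}

Assume that the integral in \eqref{test2} is finite for every $\theta$, and let $g$ be a gauge. If $\kappa(g)=\infty$, Theorem \ref{dicho} shows that $\cP_g(\cT)\in\{0,\infty\}$, $N$-a.e. Suppose now that $\kappa(g)<\infty$. We shall check the assumption of Lemma \ref{infinite}. Then case (I) holds, so (i) fails.

Multiplying $g$ by a constant, we may assume that $\kappa(g)<1/2$. For large $k$, let $x_k=2^{-k}$ and $r_k=\inf\{r:g(r)\ge x_k\}$. Then $r_k>0$, $r_k\to0$ and $g(r_k+)\ge x_k$. If $S_r<g(r)/2$ and $x_k\le g(r)<2x_k$, then $S_{r_k}\le x_k$. So almost surely $S_{r_k}\le x_k$ for infinitely many $k$. Put
\[
Q_k=\sup_{\mu\ge0}\big(r_k\varphi(\mu)-\mu x_k\big)\in[0,\infty).
\]
Markov's inequality gives $\bP(S_{r_k}\le x_k)\le e^{\alpha r_k-Q_k}$. By the Borel--Cantelli lemma,
\begin{equation}\label{div}
\sum_ke^{-Q_k}=\infty .
\end{equation}

Fix $C>1$, and let $\lambda_k$ be the least $\lambda\ge1/x_k$ such that $r_k\varphi'(\lambda)\le x_k/C$. Call $k$ \emph{good} if
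\[
(r_k-R(\lambda_k))\varphi(\lambda_k)\le Q_k+1,
\]
and \emph{bad} otherwise. For good $k$, the $k$-th term of \eqref{infinitesum} is at least $e^{-Q_k-1}$. In view of \eqref{div}, it is enough to prove that
\begin{equation}\label{bad}
\sum_{k\ \mathrm{bad}}e^{-Q_k}<\infty .
\end{equation}

Let $k$ be bad; we omit it from the notation. If $\lambda$ were equal to $1/x$, we would have $r\varphi(\lambda)\le Q+1$. Hence $\lambda>1/x$, and so $x=Cr\varphi'(\lambda)$. With $q=Q/r$, the definition of $Q$ gives
\begin{equation}\label{line}
\varphi(\mu)\le q+C\mu\varphi'(\lambda),\qquad\mu\ge0 .
\end{equation}
Taking $\mu=\lambda/C^2$ and using \eqref{basic}, we find
\begin{equation}\label{qlow}
q\ge\frac{\varphi(\lambda)}{2C},\qquad\text{hence}\qquad Q\ge\frac{r\lambda\varphi'(\lambda)}C=\frac{\lambda x}{C^2}.
\end{equation}
Let $\theta=(4C^3)^{-2}$. By \eqref{line} with $\mu=\theta\lambda$, and then by \eqref{qlow},
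\[
f(\theta\lambda)\ge\frac1q-\frac{\theta C\lambda\varphi'(\lambda)}{q^2}\ge\frac1q-\sqrt\theta\,\lambda|f'(\lambda)| .
\]
The error term is recovered by enlarging the interval $[\theta\lambda,\lambda]$ at both ends. Indeed, by the arithmetic-geometric mean inequality and the log-convexity of $|f'|$,
\[
\big(f(\theta\lambda/2)-f(\theta\lambda)\big)+\big(f(\lambda)-f(2\lambda)\big)
\ge\frac{\theta\lambda}2|f'(\lambda/2)|+\frac\lambda2|f'(3\lambda/2)|\ge\sqrt\theta\,\lambda|f'(\lambda)| .
\]
Adding these two inequalities gives $f(\theta\lambda/2)-f(2\lambda)\ge1/q-f(\lambda)$. On the other hand, since $k$ is bad,
\[
R(2\lambda)\le R(\lambda)<r-Qf(\lambda)=Q\big(1/q-f(\lambda)\big).
\]
Therefore $K_{\theta/4}(2\lambda)\le Q$. By \eqref{open}, $(1+\theta/16)K_{\theta/16}(y)\le Q$ for all $y\in[2\lambda,4\lambda]$. Combined with \eqref{qlow}, this provides $c>0$, depending only on $C$, such that for all bad $k$,
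\[
Q_k\ge K_{\theta/16}(y)+c\,yx_k,\qquad y\in[2\lambda_k,4\lambda_k].
\]
Since $\lambda_kx_k\ge1$, averaging over $y$ yields
\[
\sum_{k\ \mathrm{bad}}e^{-Q_k}\le\frac1{\log2}\int_1^\infty e^{-K_{\theta/16}(y)}\Big(\sum_{k:\,y2^{-k}\ge1}e^{-cy2^{-k}}\Big)\frac{dy}y .
\]
The inner sum is bounded in $y$, so the integral is finite. This proves \eqref{bad}, and Theorem \ref{main}. \qed

\appendix
\section{Appendix: the examples of Comment \ref{com}.}\label{app}

Any measure $\nu$ on $[1,\infty)$ with $\int y^{-1}\nu(dy)<\infty$ defines a branching mechanism through $\psi(0)=0$ and
\[
\psi'(u)=\int(1-e^{-u/y})\,\nu(dy).
\]
Its L\'evy measure is the image of $y\,\nu(dy)$ under $y\mapsto1/y$. Denote by $\widetilde K_\theta(u)$ the ratio in \eqref{test}. Since $\widetilde K_\theta(u)\ge\theta\psi'(u)I(u)$, the test fails whenever
\begin{equation}\label{fails}
\liminf_{u\to\infty}\psi'(u)I(u)/\log u>0 .
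\end{equation}

\noindent{\bf Trees with no exact packing measure.} If $\psi(u)\asymp u(\log u)^q$ with $q>1$, for instance if $\nu([1,y])=(\log y)^q$, then $\psi'(u)I(u)\asymp\log u$. So \eqref{fails} holds.

Next take $\nu=\sum_n\sqrt{u_n}\,\delta_{u_n}$, where $u_1=100$ and $\log u_{n+1}=\sqrt{u_n}/n^2$. On $[u_n,u_{n+1}]$ we have $\psi'(u)\asymp\sqrt{u_n}+u/\sqrt{u_{n+1}}$. Hence $\eta=3/2$ and $\int_{u_n}^{u_{n+1}}du/\psi(u)\asymp n^{-2}$, so Grey's condition holds. On the same interval, $\psi'(u)I(u)$ is at least a constant times $\sqrt{u_n}/n\ge\log u$. Again \eqref{fails} holds.

\medskip
\noindent{\bf The threshold $a=1/2$.} Let $\epsilon(y)=(\log\log y)^{-a}$ and $L(y)=\exp\int_{e^e}^y\epsilon(s)\,ds/s$, and take $\nu=dL$ on $[e^e,\infty)$. The functions $L$ and $\epsilon L$ are slowly varying. By Karamata's Abelian theorem, $\psi'(u)\sim L(u)$ and $u\psi''(u)\sim\epsilon(u)L(u)$. So mechanisms with $u\psi''(u)/\psi'(u)\sim\epsilon(u)$ exist.

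For any such mechanism, $\psi'$ is slowly varying and $\psi(u)\sim u\psi'(u)$. Grey's condition holds because $\psi'(u)\ge(\log u)^2$ for large $u$. Since $\gamma=1$, Theorem \ref{regular} applied to power gauges shows that the packing dimension is infinite. L'H\^opital's rule and a direct integration give
\[
I(u)\sim\frac1{\epsilon(u)\psi'(u)},\qquad\frac1{\psi'(\theta u)}-\frac1{\psi'(u)}\sim\frac{\epsilon(u)\log(1/\theta)}{\psi'(u)} .
\]
Thus $\widetilde K_\theta(u)\sim(\log\log u)^{2a}/\log(1/\theta)$. The integral \eqref{test} diverges for some $\theta$ if and only if $2a\le1$.

\medskip
\noindent{\bf Failure of the gauge $g_\psi$.} This is a more lacunary version of the example in \cite[Lemma 2.4]{Du}. Fix $c\in(1,2)$, and let $u_n=e^{n^2}$ and $\nu=\sum_nu_n^{c-1}\delta_{u_n}$. On $[u_n,u_{n+1}]$ we have $\psi'(u)\asymp u_n^{c-1}+u\,u_{n+1}^{c-2}$. Hence $\gamma=\eta=c$, and $\psi'\asymp u_n^{c-1}$ on $[u_n,e^{(2-c)n}u_n]$.

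Define $r_n$ by $r_n^{-1}\log\log(1/r_n)=\psi'(u_n)$, so that $\log\log(1/r_n)\asymp\log n$. Let $\lambda_n=\psi(nu_n)\ge n\psi(u_n)$. For some $c'>0$ and all large $n$,
\[
r_n\varphi(\lambda_n)\asymp\log n,\qquad R(\lambda_n)=I(nu_n)\ge c'n\,u_n^{1-c}\ge r_n,\qquad\lambda_n\,g_\psi(r_n)\ge c'n\log n .
\]
So \eqref{easy} holds. By Lemma \ref{infinite} and Theorem \ref{dicho}, $\cP_{g_\psi}(\cT)=\infty$, $N$-a.e.

\end{document}
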